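\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}

\title{Finite multiplicity of inertial modes in rotating spheroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Poincar\'e operator governs the small oscillations of a rotating incompressible fluid. For a ball, or any spheroid rotating about its axis, we prove that every nonzero eigenvalue $\lambda$ has finite multiplicity, bounded by a constant times $\lambda^{-2}$. Hence every square-integrable inertial mode of nonzero frequency is a polynomial. The proof rests on a lower bound for the heights of logarithmic derivatives of associated Legendre functions at algebraic points.
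\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $\rho>0$, and let $E_\rho\subset\mathbb{R}^3$ be the spheroid $X_1^2+X_2^2+X_3^2/\rho^2\le1$. Let $\mathcal{V}\subset L^2(E_\rho,\mathbb{C}^3)$ be the orthogonal complement of the gradients of smooth functions, and let $\Pi$ be the orthogonal projection onto $\mathcal{V}$. A smooth field belongs to $\mathcal{V}$ exactly when it is divergence free and tangent to the boundary. The small oscillations of an ideal fluid that fills $E_\rho$ and rotates about the axis $e_3$ are governed by the \emph{Poincar\'e operator}
\[
\mathcal{P}:\mathcal{V}\to\mathcal{V},\qquad \mathcal{P}v=i\,\Pi(e_3\wedge v).
\]
It is bounded and self-adjoint, and its eigenvectors are the \emph{inertial modes}. Polynomial modes go back to Bryan \cite{Bry} (cf.\ \cite{Gre}). They are complete, so the spectrum $[-1,1]$ is pure point (cf.\ \cite{BaR,Ive}). Colin de Verdi\`ere and Vidal \cite{CV} determined the asymptotic distribution of the eigenvalues.

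These results do not give the size of an eigenspace. The pressure of a mode solves a hyperbolic boundary value problem, and elliptic theory does not apply to it. Infinite multiplicity does occur in such problems. The kernel of $\mathcal{P}$, which consists of the geostrophic flows, has infinite dimension (cf.\ \cite{Ive,CV}). In the two-dimensional analogue, one smooth mode gives rise to infinitely many modes of the same frequency, most of them not smooth (cf.\ \cite{Joh} and \cite[\S2.3.1]{RGV}). This leads to the following question.

\begin{que}\label{que:main}
Is $0$ the only eigenvalue of $\mathcal{P}$ of infinite multiplicity? Equivalently, is every square-integrable inertial mode of nonzero frequency a polynomial?
\end{que}

To our knowledge, this has been open even for the ball. We answer it for every spheroid.

\begin{thm}\label{thm:main}
For every $\rho>0$ there is a constant $C_\rho$ such that
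\[
\dim\ker(\mathcal{P}-\lambda)\le C_\rho\,\lambda^{-2}
\]
for every eigenvalue $\lambda\ne0$. Every element of $\ker(\mathcal{P}-\lambda)$ is a polynomial vector field.
\end{thm}

The proof is completed in Section~\ref{sec:proof}. The eigenvalues need not be simple (cf.\ Example~\ref{eg:triple}).

Theorem~\ref{thm:main} is an arithmetic statement. Let $P_l$ be the Legendre polynomial, and let $P_l^m(t)=(1-t^2)^{m/2}P_l^{(m)}(t)$. For $l>m\ge1$, set
\[
R_{l,m}(t)=\frac{(1-t^2)\,(P_l^m)'(t)}{m\,P_l^m(t)}\in\Q(t).
\]
Separation of variables attaches two real numbers $x$ and $\kappa$ to $\rho$ and $\lambda$. The modes that are not axisymmetric correspond to the solutions $(l,m)$ of $R_{l,m}(x)=\pm\kappa$. We exclude large solutions by showing that the left side has large height. Let $h$ denote the absolute logarithmic Weil height, with $h(\infty)=0$.

\begin{thm}\label{thm:height}
There is an absolute constant $c>0$ with the following property. Let $l>m\ge1$ and $k=l-m$. If $x\notin\{0,1,-1\}$ is an algebraic number of degree at most $ck\log k/\log l$, then
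\[
h(R_{l,m}(x))\ge ck\,(1+h(x)).
\]
\end{thm}

The closest earlier results concern zeros. Deng \cite{De1,De2} proved Stieltjes' conjectures on the common roots and the irreducibility of Legendre polynomials; see also Kadets and Mangoubi \cite{KM}. Nguyen-Dang \cite{Ngu} studied the arithmetic of Jacobi polynomials. His results include the irreducibility of $P_l'$, up to the factor $t$, and applications to harmonics vanishing on a cone, a problem raised in \cite{BoR,MW}. In our problem both $l$ and $m$ vary, and for $\rho\neq1$ the eigenvalue equation is no longer the vanishing of a single Jacobi polynomial. Theorem~\ref{thm:height} treats all values of $R_{l,m}$ at once. The zeros of $P_l^m$ correspond to the value $\infty$.

We now describe the proof of Theorem~\ref{thm:height}. After a change of variable, $P_l^{(m)}$ is proportional to a primitive polynomial $g\in\Z[t]$ of degree $k$, and we bound the vector $(g,g')$ from below at every place. Modulo a prime $p$, the differential equation forces a multiple root to have multiplicity at least $p$, so the primes $p>k/2$ cost almost nothing. At the smaller primes we use a B\'ezout identity whose constant term has explicit valuations. The gain at the archimedean places is slightly larger than the total loss.

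Several ingredients are borrowed. Deng \cite{De2} also combines bounds for valuations with an estimate at the real zeros, using an auxiliary polynomial from the theory of Legendre functions. The argument on multiplicities is Igusa's \cite{Igu}. Counting common prime factors of binomial coefficients is a technique of Chudnovsky \cite{Chu}. Our archimedean test polynomials come from the integer Chebyshev problem (cf.\ \cite[Chapter~10]{Mon}).

The article is organized as follows. Section~\ref{sec:modes} reduces the multiplicity to a count of pairs $(l,m)$. Section~\ref{sec:local} contains the local estimates, and Section~\ref{sec:height} sums them to prove Theorem~\ref{thm:height}. In Section~\ref{sec:proof} we show that pairs belonging to the same eigenvalue are far apart, and deduce Theorem~\ref{thm:main}. Section~\ref{sec:example} gives three examples and states what remains open.

\section{Inertial modes}\label{sec:modes}

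This section recalls the classical description of the modes and locates them in the $(l,m)$-plane. We use the following known result.

\begin{thm}[\cite{BaR,Ive}; cf.\ {\cite[\S2]{CV}}]\label{thm:complete}
The spaces $\mathcal{V}_n\subset\mathcal{V}$ of polynomial fields of degree at most $n$ are stable under $\mathcal{P}$, and their union is dense in $\mathcal{V}$. All eigenvalues of $\mathcal{P}$ lie in $(-1,1)$.
\end{thm}

Fix $\lambda$ with $0<|\lambda|<1$, and set
\[
x=\frac{\rho\lambda}{\sqrt{1+(\rho^2-1)\lambda^2}},\qquad \kappa=\frac{x}{\lambda}.
\]
Then $0<|x|<1$, and
\begin{equation}\label{eq:kappa}
\kappa^2=x^2+\rho^2(1-x^2),\qquad \kappa>|x|,\qquad |x|\ge\min(1,\rho)\,|\lambda|.
\end{equation}

\begin{dfn}
Let $M(\lambda)$ be the set of pairs of integers $(l,m)$, with $l\ge1$ and $|m|\le l$, such that
\[
(1-x^2)\,(P_l^{|m|})'(x)=m\kappa\,P_l^{|m|}(x).
\]
\end{dfn}

\begin{prop}\label{prop:modes}
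If $M(\lambda)$ is finite, then $\ker(\mathcal{P}-\lambda)$ has dimension $|M(\lambda)|$ and consists of polynomial fields.
\end{prop}

\begin{proof}
The orthogonal projection onto $\mathcal{V}_n$ commutes with $\mathcal{P}$, so every eigenvector is a limit of polynomial eigenvectors with the same eigenvalue. It suffices to count the latter.

A polynomial field $v\in\mathcal{V}$ satisfies $\mathcal{P}v=\lambda v$ if and only if $i\lambda v+e_3\wedge v=-\nabla\psi$ for a polynomial $\psi$, which is unique up to a constant. This equation means
\[
v=\left(\frac{-i\lambda\partial_1\psi-\partial_2\psi}{1-\lambda^2},\ \frac{\partial_1\psi-i\lambda\partial_2\psi}{1-\lambda^2},\ \frac{i\partial_3\psi}{\lambda}\right).
\]
Let $(r,\varphi)$ be polar coordinates in the $(X_1,X_2)$-plane. The conditions that $v$ is divergence free and tangent to the boundary become
\begin{gather}
\lambda^2(\partial_1^2+\partial_2^2)\psi=(1-\lambda^2)\partial_3^2\psi,\label{eq:interior}\\
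\lambda\Bigl(r\partial_r-\frac{1-x^2}{x^2}X_3\partial_3\Bigr)\psi-i\partial_\varphi\psi=0\quad\text{on }\partial E_\rho.\label{eq:boundary}
\end{gather}
Following Bryan, put $r^2=(1-s^2)(1-t^2)/(1-x^2)$ and $X_3=\rho st/x$. Then \eqref{eq:interior} reads $L_s\psi=L_t\psi$, where $L_t=\partial_t(1-t^2)\partial_t+(1-t^2)^{-1}\partial_\varphi^2$. It is therefore solved by
\[
\psi_{l,m}=P_l^{|m|}(s)\,P_l^{|m|}(t)\,e^{im\varphi},\qquad |m|\le l.
\]
Since $st$ and $s^2+t^2$ are polynomials in $X_1,X_2,X_3$ of degrees $1$ and $2$, each $\psi_{l,m}$ is a polynomial of degree at most $l$. These functions are linearly independent. The solutions of \eqref{eq:interior} of degree at most $n$ form a space of dimension $(n+1)^2$, as for the Laplace equation. Hence the $\psi_{l,m}$ are a basis of the polynomial solutions.

The boundary is given by $s=x$, and there the operator in parentheses in \eqref{eq:boundary} equals $-x^{-1}(1-x^2)\partial_s$. For $\psi=\psi_{l,m}$, the left side of \eqref{eq:boundary} is thus
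\[
\Bigl(mP_l^{|m|}(x)-\kappa^{-1}(1-x^2)(P_l^{|m|})'(x)\Bigr)P_l^{|m|}(t)\,e^{im\varphi}.
\]
The functions $P_l^{|m|}(t)e^{im\varphi}$ are linearly independent, and $\psi_{0,0}$ is constant. The assertion follows.
\end{proof}

\begin{lem}\label{lem:turning}
If $(l,m)\in M(\lambda)$ and $m\ne0$, then $l-|m|>x^2l/3$.
\end{lem}

\begin{proof}
By parity we may assume $x>0$. Write $P=P_l^{|m|}$, $f=P_l^{(|m|)}$ and
\[
S=(1-t^2)\frac{P'}{P}=-|m|t+(1-t^2)\frac{f'}{f}.
\]
By hypothesis $|S(x)|=|m|\kappa>|m|x$. In particular $f$ is not constant, so $l-|m|\ge1$.

Suppose that $l(l+1)(1-x^2)\le m^2$. In the variable $\xi=\operatorname{artanh}t$, Legendre's equation is $P_{\xi\xi}=(m^2-l(l+1)(1-t^2))P$. Thus $P^2$ is convex in $\xi$ for $t\ge x$, and it tends to $0$ as $\xi\to\infty$. It follows that $P^2$ is nonincreasing and has no zero on $[x,1)$. The first fact gives $S(x)\le0$. The second shows that all zeros of $f$ lie to the left of $x$, so $S(x)\ge-|m|x$. This contradicts the hypothesis.

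Hence $|m|<(l+\frac12)(1-\frac{x^2}{2})$, and $\frac32(l-|m|)\ge l-|m|+\frac12>x^2l/2$.
\end{proof}

\section{Local estimates}\label{sec:local}

This section prepares the proof of Theorem~\ref{thm:height}. Fix $m\ge1$ and $k\ge4$, and let $l=m+k$ and $j=l+m$. Implied constants are absolute unless stated otherwise. Let
\begin{equation}\label{eq:G}
G(t)=[z^j]\bigl((z+t)(z+t-1)\bigr)^l=\sum_{i=0}^k\binom li\binom l{k-i}(t-1)^it^{k-i}.
\end{equation}
This is the Jacobi polynomial $P_k^{(m,m)}(2t-1)$, and it is proportional to $P_l^{(m)}(2t-1)$. Let $\gamma$ be its content, and let $g=G/\gamma$. The polynomials $(t-1)^it^{k-i}$ form a $\Z$-basis of the integer polynomials of degree at most $k$, so
\begin{equation}\label{eq:content}
\gamma=\gcd_{0\le i\le k}\binom li\binom l{k-i}.
\end{equation}

We recall some facts from \cite[\S\S4.2, 4.3 and 15.3]{Sze}. We have $g(1-t)=(-1)^kg(t)$ and
\begin{equation}\label{eq:ode}
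t(1-t)g''+(m+1)(1-2t)g'+k(j+1)g=0.
\end{equation}
Let $d\mu=(u(1-u))^m\,du$ on $[0,1]$, with $L^2$-norm $\|\cdot\|$, and let $\nu=l!^2/(k!\,j!)$. Then $g$ is orthogonal to all polynomials of degree less than $k$, and $\|G\|^2=\nu/(2l+1)$. The zeros $t_1,\dots,t_k$ of $g$ are simple and lie in $(0,1)$. For every polynomial $f$ of degree less than $2k$,
\begin{equation}\label{eq:quadrature}
\int f\,d\mu=\sum_{i=1}^kw_if(t_i),\qquad w_i=\frac{\nu}{\gamma^2\,t_i(1-t_i)\,g'(t_i)^2}.
\end{equation}

Set
\[
\Delta=\operatorname{lcm}(1,\dots,2l+1),\qquad N=\frac{\nu\Delta}{\gamma^2},\qquad B=\frac{l!}{\lfloor k/2\rfloor!\,\lfloor j/2\rfloor!}.
\]
The moments $\mu_i=\int u^i\,d\mu$ satisfy $\Delta\mu_i\in\Z$ for $i\le2k$. Hence $N=(2l+1)\Delta\|g\|^2$ is a positive integer. Since $2\lfloor l/q\rfloor-\lfloor k/q\rfloor-\lfloor j/q\rfloor\le1$ for every prime power $q$, we have
\begin{equation}\label{eq:crude}
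\ord_p(N)\log p\le2\log(2l+1)
\end{equation}
for every prime $p$.

\begin{lem}\label{lem:bezout}
For every prime $p$ and every $y\in\overline{\Q}_p$,
\[
\max(|g(y)|_p,|g'(y)|_p)\ge|N|_p\max(1,|y|_p)^{k-1}.
\]
\end{lem}

\begin{proof}
Define
\[
V_0(t)=\Delta\int\frac{g(t)-g(u)}{t-u}\,d\mu(u),\qquad V_1(t)=V_0(t)-\Delta g(t)\sum_{i=0}^{2k-1}\mu_it^{-i-1}.
\]
Then $V_0\in\Z[t]$ and $V_1\in\Z[t,t^{-1}]$. By \eqref{eq:quadrature}, both take the value $\Delta w_ig'(t_i)$ at $t_i$. Hence $N-t(1-t)V_ag'$ vanishes at every $t_i$, for $a=0,1$. Since $g$ is primitive, Gauss's lemma gives
\begin{equation}\label{eq:bezout}
N=U_ag+t(1-t)V_ag',\qquad U_0\in\Z[t],\quad U_1\in\Z[t,t^{-1}].
\end{equation}
The identity with $a=0$ proves the assertion for $|y|_p\le1$.

As series in $t^{-1}$, we have
\[
\Delta g(t)\sum_{i\ge0}\mu_it^{-i-1}-V_0(t)=\Delta\sum_{i\ge0}t^{-i-1}\int u^ig(u)\,d\mu(u).
\]
By orthogonality, the right side has degree at most $-k-1$. The terms with $i\ge2k$ on the left have degree at most $-k-1$ too. Thus $\deg V_1\le-k-1$, and \eqref{eq:bezout} gives $\deg U_1\le-k$. The identity with $a=1$ now proves the assertion for $|y|_p>1$.
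\end{proof}

\begin{lem}\label{lem:separable}
Let $p>k/2$ and $y\in\overline{\Q}_p$. If $y$, $1-y$ and $2y-1$ are units, then
\[
\max(|g(y)|_p,|g'(y)|_p)=1.
\]
\end{lem}

\begin{proof}
The reduction $\bar g$ is nonzero. If the assertion fails, then $\bar y$ is a root of $\bar g$ of multiplicity $n\ge2$. The coefficient of $(t-\bar y)^{n-2}$ in \eqref{eq:ode} gives $p\mid n(n-1)$, so $n\ge p$. By symmetry, $1-\bar y\ne\bar y$ is a root of the same multiplicity. Then $2p\le k$, a contradiction.
\end{proof}

\begin{lem}\label{lem:archimedean}
Let $q\ne0$ be a real polynomial of degree less than $k$. For every $y\in\mathbb{C}$,
\[
\max(|g(y)|,|g'(y)|)\ge l^{-O(1)}\,\frac{B}{\gamma}\cdot\frac{|q(y)|}{2^l\,\|q\|}.
\]
\end{lem}

\begin{proof}
The function $f(\theta)=\sqrt{\sin\theta}\,P_l^m(\cos\theta)$ satisfies
\[
f''+\Bigl((l+\tfrac12)^2-\frac{m^2-1/4}{\sin^2\theta}\Bigr)f=0.
\]
By Sturm comparison, its zeros in $(0,\pi)$ are at least $\pi/(l+1)$ apart. Writing $t_i=\cos^2(\theta_i/2)$, we get $|t_i-t_{i'}|\ge\sin^2((\theta_i-\theta_{i'})/2)\ge(l+1)^{-2}$ for $i\ne i'$.

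Let $g_i(t)=g(t)/(t-t_i)$, and let $t_1$ be a zero nearest to $y$. Then $|g_i(y)|\le2(l+1)^2|g(y)|$ for $i\ne1$. Since $g'=\sum_ig_i$, it follows that
\[
\max_i|g_i(y)|\le l^{O(1)}\max(|g(y)|,|g'(y)|).
\]
On the other hand, Lagrange interpolation, \eqref{eq:quadrature} and the Cauchy--Schwarz inequality give
\[
\frac{|q(y)|}{\max_i|g_i(y)|}\le\sum_i\frac{|q(t_i)|}{|g'(t_i)|}\le\frac{\gamma}{\sqrt\nu}\sum_i\sqrt{w_i}\,|q(t_i)|\le\frac{\gamma\sqrt k}{\sqrt\nu}\,\|q\|.
\]
Finally, $\log\sqrt\nu=\log B-l\log2+O(\log l)$ by Stirling's formula.
\end{proof}

It remains to compare the factor $B/\gamma$ with the loss at the primes not covered by Lemma~\ref{lem:separable}. Set
\[
\Lambda=\log\frac{2B}{\gamma}-\sum_{p\le k/2}\ord_p(N)\log p.
\]
For $s\ge1$, let $\omega(s)$ be the Lebesgue measure of the set of $u\in(\frac12,1]$ for which $\lfloor s/u\rfloor$ is odd.

\begin{lem}\label{lem:primes}
\begin{enumerate}
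\item We have $\Lambda\ge-O(k\log l/\log k)$.
\item Fix $\sigma_0>1$. As $k\to\infty$, uniformly for $l\le\sigma_0k$,
\[
\Lambda\ge\bigl(\omega(j/k)-1+\log2-o(1)\bigr)k.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:G}, we have $2^kG(\frac12)=\pm B$ if $k$ is even, and $2^{k-1}G'(\frac12)=\pm2B$ if $k$ is odd. Thus $2B/\gamma$ is an integer. The first assertion follows from \eqref{eq:crude} and Chebyshev's bound for the number of primes.

For the second, write $\Lambda=\sum_p\Lambda_p\log p$ with $\Lambda_p\in\Z$. We have $\Lambda_p\ge0$ for $p>k/2$. By \eqref{eq:crude}, the primes with $p^2\le2l+1$ contribute at least $-o(k)$. Now let $p\le k$ and $p^2>2l+1$. Write
\[
l=l_1p+l_0,\qquad k=k_1p+k_0,\qquad j=j_1p+j_0
\]
in base $p$, and let $e=2l_1-k_1-j_1$. Then $2l_0=k_0+j_0-ep$, so $e\in\{-1,0,1\}$. Moreover,
\[
\ord_pN=e+1-2\ord_p\gamma,\qquad \ord_pB=l_1-\lfloor k_1/2\rfloor-\lfloor j_1/2\rfloor.
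\]

If $e=-1$, then $\ord_pN=0$ and $\Lambda_p\ge0$.

If $e=1$, then $2l_0<k_0$. For every $i$, one of $i$ and $k-i$ has last digit larger than $l_0$. By Lucas' theorem and \eqref{eq:content}, we get $p\mid\gamma$. Again $\ord_pN=0$ and $\Lambda_p\ge0$.

If $e=0$, which happens exactly when $k_1\equiv j_1\bmod2$, then $k_0\le2l_0$ and $k_1\le2l_1$. Lucas' theorem with $i=\lfloor k_1/2\rfloor p+\lfloor k_0/2\rfloor$ gives $p\nmid\gamma$. Thus $\ord_pN=1$, while $\ord_pB$ is $1$ for odd $k_1$ and $0$ for even $k_1$. Hence $\Lambda_p=1$ if $k_1=1$, $\Lambda_p=0$ if $k_1\ge3$ is odd, and $\Lambda_p=-1$ if $k_1$ is even.

In total,
\[
\Lambda\ge\sum_{\substack{k/2<p\le k\\ \lfloor j/p\rfloor\text{ odd}}}\log p-\sum_{\substack{p\le k/2\\ \lfloor k/p\rfloor\text{ even}}}\log p-o(k).
\]
The first sum runs over a bounded number of intervals, so it equals $(\omega(j/k)+o(1))k$ by the prime number theorem. The same theorem shows that the second sum is $(\frac12-\frac13+\frac14-\cdots+o(1))k=(1-\log2+o(1))k$.
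\end{proof}

\section{Heights of logarithmic derivatives}\label{sec:height}

We keep the notation of Section~\ref{sec:local} and sum its estimates over all places.

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Let $y=(1+x)/2$, $K=\Q(y)$ and $D=[K:\Q]$. Then $y\notin\{0,\frac12,1\}$ and $h(y)=h(x)+O(1)$. The hypothesis on $D$ implies $k\ge1/c$, so we may assume that $k$ is large. Let $\sigma=l/k$.

For a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value of $\Q_v$, and let $n_v=[K_v:\Q_v]/D$. Set
\[
H_v=\log\max(|g(y)|_v,|g'(y)|_v),\qquad H=\sum_vn_vH_v=h\bigl(g'(y)/g(y)\bigr).
\]
Since $g'(y)/g(y)=2m(R_{l,m}(x)+x)/(1-x^2)$, we have
\begin{equation}\label{eq:conversion}
h(R_{l,m}(x))\ge H-3h(x)-O(\log l).
\end{equation}

We begin with the finite places. Call a place above a prime $p>k/2$ \emph{exceptional} if one of $y$, $1-y$ and $2y-1$ is not a unit there. Such a place contributes at least $D^{-1}\log(k/2)$ to the height of one of these numbers or of its inverse. So there are $O(D(1+h(y))/\log k)$ exceptional places. Apply Lemma~\ref{lem:bezout} at these places and above the primes $p\le k/2$, and apply Lemma~\ref{lem:separable} elsewhere. Using \eqref{eq:crude} and $n_v\le1$, we obtain
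\begin{equation}\label{eq:finite}
\sum_{v\nmid\infty}n_vH_v\ge(k-1)\sum_{v\nmid\infty}n_v\log^+|y|_v-\sum_{p\le k/2}\ord_p(N)\log p-\mathcal{E},
\end{equation}
where
\[
\mathcal{E}=O\Bigl(D\,(1+h(y))\frac{\log l}{\log k}\Bigr)=O\bigl(ck(1+h(y))\bigr).
\]

At the archimedean places we use Lemma~\ref{lem:archimedean} in two ways. First take $q=1$ where $|y|_v\le1$, and $q=t^{k-1}$ where $|y|_v>1$. In both cases $\|q\|\le2^{-m}$. Together with \eqref{eq:finite}, this gives
\begin{equation}\label{eq:first}
H+\mathcal{E}\ge\Lambda+(k-1)h(y)-k\log2-O(\log l).
\end{equation}
Next take $q=(t(1-t))^a(2t-1)^b$, with integers $a,b\ge0$ such that $2a+b=k-1$. Since $2a+m=l-1-b$,
\[
\|q\|^2\le4^{-(l-1-b)}\max_{0\le u\le1}(1-u)^{l-1-b}u^b\le4^{-(l-1-b)}\binom{l-1}{b}^{-1}.
\]
We have $q\in\Z[t]$ and $q(y)\ne0$, so the product formula yields
\[
\sum_{v\mid\infty}n_v\log|q(y)|_v\ge-(k-1)\sum_{v\nmid\infty}n_v\log^+|y|_v.
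\]
Together with \eqref{eq:finite}, this gives
\begin{equation}\label{eq:second}
H+\mathcal{E}\ge\Lambda+\frac12\log\binom{l-1}{b}-b\log2-O(\log l).
\end{equation}

We claim that, for an absolute constant $c_1>0$,
\begin{equation}\label{eq:claim}
H+\mathcal{E}\ge c_1k(1+\log\sigma).
\end{equation}
Take $b=k-1$ in \eqref{eq:second}. We have $\binom{l-1}{k-1}\ge\sigma^{k-1}$ and $\log l=\log k+\log\sigma$. For large $k$, Lemma~\ref{lem:primes}(1) then gives $H+\mathcal{E}\ge\frac k3\log\sigma-O(k)$. This proves \eqref{eq:claim} when $\sigma$ exceeds an absolute constant $\sigma_0$.

Assume $\sigma\le\sigma_0$, and let $s=j/k=2\sigma-1$. Take $b=\min(k,l/5)+O(1)$. By Stirling's formula, and the monotonicity of $\binom{l-1}{b}$ in $l$ when $l>5k$,
\begin{align*}
\frac12\log\binom{l-1}{b}-b\log2&\ge\frac{\min(l,5k)}{2}\log\frac54-O(\log l)\\
&\ge0.0557\min(s+1,10)\,k-O(\log l).
\end{align*}
The set defining $\omega(s)$ contains the parts of $(\frac s2,s]$, $(\frac s4,\frac s3]$ and $(\frac s6,\frac s5]$ that lie in $(\frac12,1]$. This gives the following lower bounds.
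\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
s&[1,\frac32]&[\frac32,2]&[2,3]&[3,5]&[5,\infty)\\ \hline
\omega(s)&1-\frac s2&\frac12-\frac s6&\frac s{12}&\frac s{30}&0\\
\omega(s)+0.0557\min(s+1,10)&0.38&0.33&0.33&0.32&0.33
\end{array}
\]
Since $1-\log2<0.307$, Lemma~\ref{lem:primes}(2) and \eqref{eq:second} give $H+\mathcal{E}\ge k/100$ for large $k$. This proves \eqref{eq:claim}.

By \eqref{eq:first} and Lemma~\ref{lem:primes}(1), we also have $H+\mathcal{E}\ge(k-1)h(y)-O(k(1+\log\sigma))$. Adding a large absolute multiple of \eqref{eq:claim}, we find an absolute constant $c_2>0$ such that
\[
H+\mathcal{E}\ge c_2k\,(1+\log\sigma+h(y)).
\]
Neither $c_2$ nor the constant implied in the bound for $\mathcal{E}$ depends on $c$. If $c$ is small enough, then $\mathcal{E}$ and the terms subtracted in \eqref{eq:conversion} add up to at most half of the right side. The theorem follows.
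\end{proof}

\section{Finite multiplicity}\label{sec:proof}

We return to the notation of Section~\ref{sec:modes}. The proof of Theorem~\ref{thm:main} has two steps. The first is to show that pairs in $M(\lambda)$ are separated by a distance proportional to the degree of $x$. The second is to confine them, by Theorem~\ref{thm:height}, to a box whose sides are proportional to that same degree.

\begin{lem}\label{lem:algebraic}
Assume that $|M(\lambda)|\ge2$. Then $x$ is algebraic. If moreover some $(l,m)\in M(\lambda)$ has $m\ne0$, then $\rho$ is algebraic.
\end{lem}

\begin{proof}
If $(l,0)\in M(\lambda)$, then $P_l'(x)=0$ and $x$ is algebraic. Otherwise, two of the functions $\varepsilon R_{l,m}$, with $\varepsilon=\pm1$ and $l>m\ge1$, take the value $\kappa$ at $x$. The function $\varepsilon R_{l,m}$ has $l-m$ finite poles and is asymptotic to $-\varepsilon lt/m$ at infinity, so it determines $(\varepsilon,l,m)$. Thus the two functions are different, and $x$ is algebraic. For the last assertion, note that $\kappa=\pm R_{l,|m|}(x)$ and use \eqref{eq:kappa}.
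\end{proof}

\begin{lem}\label{lem:separation}
Let $(l,m)\ne(l',m')$, with $l>m\ge1$ and $l'>m'\ge1$. Let $r=|l-l'|+|m-m'|$.
\begin{enumerate}
\item If $R_{l,m}(x)=R_{l',m'}(x)=\varepsilon\kappa$ with $\varepsilon=\pm1$, then $x$ has degree at most $4r+4$ over $\Q(\rho^2)$.
\item If $m=m'=1$ and $R_{l,1}(x)=R_{l',1}(x)=\infty$, then $x$ has degree at most $2r$ over $\Q$.
\end{enumerate}
\end{lem}

\begin{proof}
In terms of $S_{l,m}=mR_{l,m}$, the classical recurrences for $P_l^m$ read
\begin{align}
(S_{l+1,m}+(l+1)t)(S_{l,m}-(l+1)t)&=m^2-(l+1)^2,\label{eq:step-l}\\
(S_{l,m+1}-(m+1)t)(S_{l,m}+mt)&=-(l-m)(l+m+1)(1-t^2).\label{eq:step-m}
\end{align}
Each defines a M\"obius transformation whose entries have degree at most $2$ in $t$, and which is invertible for $t\ne\pm1$. We may assume that $m<m'$, or that $m=m'$ and $l<l'$. Pass from $l$ to $l'$ by \eqref{eq:step-l}, and then from $m$ to $m'$ by \eqref{eq:step-m}. We obtain
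\[
R_{l',m'}=T(R_{l,m}),\qquad T(z)=\frac{T_{11}z+T_{12}}{T_{21}z+T_{22}},
\]
where the entries lie in $\Q[t]$ and have degree at most $2r$, and $\det T$ has no zero in $(-1,1)$.

In the second assertion we have $T_{21}(x)=0$. If $T_{21}$ were zero, then $R_{l,1}$ and $R_{l',1}$ would have the same poles in $(-1,1)$. They have $l-1$ and $l'-1$ poles there, so $T_{21}\ne0$. This proves the second assertion.

For the first, let $Q=t^2+\rho^2(1-t^2)$, and take the positive square root near $[-1,1]$. By \eqref{eq:kappa}, the function
\[
\Phi=T_{21}Q-T_{12}+\varepsilon(T_{22}-T_{11})\sqrt Q
\]
vanishes at $x$. We show that $\Phi\ne0$, that is, that $T$ does not fix $\varepsilon\sqrt Q$.

Apply the steps defining $T$ to the germ $\varepsilon m\sqrt Q$ at $t=\varepsilon$. This germ has value $\varepsilon m$ and derivative $m(1-\rho^2)<m$. If $T$ fixed $\varepsilon\sqrt Q$, the final germ would have derivative $m'(1-\rho^2)<m'$. By \eqref{eq:step-l} and \eqref{eq:step-m}, each step produces a holomorphic germ whose value is $\varepsilon$ times the current second index. A step from $(l,m)$ to $(l,m+1)$ produces the derivative
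\[
m+1+\frac{(l-m)(l+m+1)}{m}>m+1.
\]
So if $m<m'$, the final derivative exceeds $m'$. A step from $(l,m)$ to $(l+1,m)$ changes a derivative $d$ into
\[
d+\frac{2(md-(l+1)^2)}{l+1-m},
\]
which is smaller than $d$ when $d<m$. So if $m=m'$, the final derivative is smaller than $m(1-\rho^2)$. In both cases $\Phi\ne0$.

If $\rho=1$, then $\Phi$ is a nonzero polynomial over $\Q$ of degree at most $2r$. If $\rho\ne1$, then $Q$ is not a square in $\mathbb{C}(t)$. In that case $(T_{21}Q-T_{12})^2-(T_{22}-T_{11})^2Q$ is a nonzero polynomial over $\Q(\rho^2)$, of degree at most $4r+4$, that vanishes at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In this proof, implied constants may depend on $\rho$. By Proposition~\ref{prop:modes} and \eqref{eq:kappa}, it suffices to show that $|M(\lambda)|=O(x^{-2})$. We may assume that $|M(\lambda)|\ge2$, so that $x$ is algebraic, say of degree $D$.

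Split $M(\lambda)$ according to the sign of $m$. The pairs with $m>0$ and with $m<0$ correspond to the solutions $l>m\ge1$ of $R_{l,m}(x)=z$, for $z=\kappa$ and $z=-\kappa$ respectively. A pair $(l,0)$ satisfies $P_l'(x)=0$, so it corresponds to the solution $(l,1)$ for $z=\infty$. Fix one of these three families, and assume that it is nonempty. Writing $k=l-m$, we have
\begin{equation}\label{eq:strip}
l<3k/x^2
\end{equation}
throughout the family. This is Lemma~\ref{lem:turning} for $z=\pm\kappa$, and it is clear for $z=\infty$. By Lemma~\ref{lem:algebraic}, $\rho$ is algebraic if $z=\pm\kappa$. Hence, by \eqref{eq:kappa}, we have $h(z)\le h(x)+O(1)$ in all three cases.

We first count the pairs with $k<2/|x|$. For $z=\infty$ there is at most one for each $k$. For $z=\pm\kappa$, let $y=(1+x)/2$. The equation $R_{l,m}(x)=z$ becomes
\[
2m(z+x)G(y)-(1-x^2)G'(y)=0.
\]
For fixed $k$, formula \eqref{eq:G} with $l=m+k$ shows that the left side is a polynomial in $m$ with leading term $2(z+x)x^km^{k+1}/k!$. This term is nonzero because $\kappa>|x|>0$. So there are at most $k+1$ pairs for each $k$, and $O(x^{-2})$ in total.

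Next let $k\ge2/|x|$. Then $l<k^3$ by \eqref{eq:strip}. If $D\le ck/3$, Theorem~\ref{thm:height} applies and gives
\[
ck(1+h(x))\le h(z)\le h(x)+O(1),
\]
so that $k=O(1)$. Otherwise $k<3D/c$. In both cases
\[
k=O(D),\qquad l=O(D/x^2).
\]
By Lemma~\ref{lem:separation}, there is $\eta>0$, depending only on $\rho$, such that two different pairs in the family satisfy $\max(|l-l'|,|k-k'|)>\eta D$. The box above is covered by $O(x^{-2})$ squares of side $\eta D$, and each square contains at most one pair.
\end{proof}

\section{Examples and questions}\label{sec:example}

\begin{eg}\label{eg:triple}
Let $\rho=\sqrt6$ and $\lambda=1/5$, so that $x=1/\sqrt5$ and $\kappa=\sqrt5$. The polynomials $P_3'$, $P_5''$ and $P_5'''$ are proportional to $5t^2-1$, $3t^3-t$ and $9t^2-1$. Hence
\[
P_3'(x)=0,\qquad R_{5,2}(x)=-\sqrt5,\qquad R_{5,3}(x)=\sqrt5.
\]
Thus $M(\lambda)$ contains $(3,0)$, $(5,-2)$ and $(5,3)$, and $\lambda$ has multiplicity at least $3$.
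\end{eg}

\begin{eg}
If $\rho$ is transcendental, every nonzero eigenvalue is simple. Indeed, by Lemma~\ref{lem:algebraic}, a multiple eigenvalue would give a common nonzero root of $P_l'$ and $P_{l'}'$ with $l\ne l'$. By \cite{Ngu}, these polynomials are irreducible over $\Q$ once a possible factor $t$ is removed. Comparing degrees gives $|l-l'|=1$, and consecutive orthogonal polynomials have no common root. So multiple nonzero eigenvalues can occur only for algebraic $\rho$, and this is where Theorem~\ref{thm:height} is needed.
\end{eg}

\begin{eg}
The three excluded points in Theorem~\ref{thm:height} are true exceptions. We have $R_{l,m}(\pm1)=\mp1$, and by parity $R_{l,m}(0)\in\{0,\infty\}$, for all $l>m\ge1$. All these values have height $0$.
\end{eg}

We close with two problems that are not settled here. The first is whether the multiplicities of the nonzero eigenvalues are bounded by an absolute constant. Our bound grows as $\lambda\to0$, and our constant depends on the degree and the height of $\rho$. Theorem~\ref{thm:height} says nothing when $k\log k$ is small compared with $\log l$, and such pairs occur at very low frequencies.

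The second is Question~\ref{que:main} for a triaxial ellipsoid, or for a rotation axis that is not the axis of symmetry. Theorem~\ref{thm:complete} still holds there, but the problem no longer separates in Legendre functions. It would be interesting to find a substitute for Theorem~\ref{thm:height} in that setting.

\begin{thebibliography}{99}

\bibitem{BaR} G.~Backus and M.~Rieutord, \emph{Completeness of inertial modes of an incompressible inviscid fluid in a corotating ellipsoid}, Phys. Rev. E \textbf{95} (2017), 053116.

\bibitem{BoR} J.~Bourgain and Z.~Rudnick, \emph{On the nodal sets of toral eigenfunctions}, Invent. Math. \textbf{185} (2011), 199--237.

\bibitem{Bry} G.~H.~Bryan, \emph{The waves on a rotating liquid spheroid of finite ellipticity}, Philos. Trans. Roy. Soc. London A \textbf{180} (1889), 187--219.

\bibitem{Chu} G.~V.~Chudnovsky, \emph{On the method of Thue--Siegel}, Ann. of Math. \textbf{117} (1983), 325--382.

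\bibitem{CV} Y.~Colin de Verdi\`ere and J.~Vidal, \emph{The spectrum of the Poincar\'e operator in an ellipsoid}, arXiv:2305.01369.

\bibitem{De1} Z.~Deng, \emph{A proof of the common root conjecture for Legendre polynomials}, arXiv:2609.22330.

\bibitem{De2} Z.~Deng, \emph{A proof of the irreducibility conjecture for Legendre polynomials}, arXiv:2609.22336.

\bibitem{Gre} H.~P.~Greenspan, \emph{The theory of rotating fluids}, Cambridge University Press, 1968.

\bibitem{Igu} J.~Igusa, \emph{Class number of a definite quaternion with prime discriminant}, Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958), 312--314.

\bibitem{Ive} D.~Ivers, \emph{Enumeration, orthogonality and completeness of the incompressible Coriolis modes in a tri-axial ellipsoid}, Geophys. Astrophys. Fluid Dyn. \textbf{111} (2017), 333--354.

\bibitem{Joh} F.~John, \emph{The Dirichlet problem for a hyperbolic equation}, Amer. J. Math. \textbf{63} (1941), 141--154.

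\bibitem{KM} B.~Kadets and D.~Mangoubi, \emph{Root sharing and $2$-adic interpolation for Legendre polynomials}, arXiv:2611.09312.

\bibitem{MW} D.~Mangoubi and A.~Weller Weiser, \emph{Harmonic functions vanishing on a cone}, arXiv:1703.09905.

\bibitem{Mon} H.~L.~Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS Regional Conf. Ser. in Math. 84, Amer. Math. Soc., 1994.

\bibitem{Ngu} K.-H.~Nguyen-Dang, \emph{Arithmetic of Jacobi polynomials}, arXiv:2611.35364.

\bibitem{RGV} M.~Rieutord, B.~Georgeot and L.~Valdettaro, \emph{Inertial waves in a rotating spherical shell: attractors and asymptotic spectrum}, J. Fluid Mech. \textbf{435} (2001), 103--144.

\bibitem{Sze} G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., 1975.

\end{thebibliography}

\end{document}
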